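\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dias}{dias}

\begin{document}

\begin{center}
{\LARGE Long sweep-outs from the median of three}
\vskip 0.1in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of Liokumovich's theorem that a Riemannian 2-sphere of diameter at most $1$ can force every sweep-out to contain an arbitrarily long loop. The long loop is found by applying the intermediate value theorem to an iterated median.
\end{abstract}

\section{Introduction}

A sweep-out of a Riemannian 2-sphere $M$ is a path of closed curves that runs from one constant curve to another and covers $M$ with non-zero degree. Birkhoff's minimax method turns a sweep-out by short curves into a short closed geodesic, so one would like to find sweep-outs whose lengths are controlled by the diameter. Y.~Liokumovich [L1] showed that this is impossible in general, as A.~Nabutovsky, R.~Rotman and S.~Sabourau had expected.

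His proof starts from a Riemannian disc that S.~Frankel and M.~Katz [FK] built around a binary tree. It assigns a local degree to each vertex of the tree, puts the sweep-out in general position, and counts the possible sizes of the vertex sets that a short loop can cut off.

The proof in this note also uses a tree, but needs neither general position nor counting. Its main step is that a continuous function on a ternary tree takes some value many times, and that such a value can be chosen to depend continuously on the function. The metric is given by one formula and is smooth from the outset. The only tool from algebraic topology is the degree of a map $S^2\to S^2$.

\section{Main result}

Let $M=(S^2,g)$, and let $p:[0,1]\times S^1\to S^2$ be the quotient map that collapses each boundary circle to a point. A continuous family of loops $\gamma_t:S^1\to M$, $0\le t\le 1$, with $\gamma_0$ and $\gamma_1$ constant can be written as $\gamma_t(s)=f(p(t,s))$ for a continuous map $f:S^2\to M$. The family is a \emph{sweep-out} if $\deg f\neq 0$. No further regularity is assumed, and a non-rectifiable loop has infinite length.

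\begin{theorem}[Liokumovich]
Given $C>0$, one can find a smooth Riemannian 2-sphere $M$ with $\diam M\le 1$, each of whose sweep-outs contains a loop of length at least $C$.
\end{theorem}

In particular the diameter does not bound the diastole $\dias M$, the minimax length over sweep-outs of degree $\pm1$. Two later papers strengthen this by longer arguments. In [L2] Liokumovich treats sweep-outs by 1-cycles, using a hyperbolic disc glued along a ternary tree, area estimates and a lemma on sums of powers of $3$. In [LNR] Liokumovich, Nabutovsky and Rotman show that, for diameter $1$ and large area, the largest possible diastole has the order of the logarithm of the area. Their lower bound uses the theorem of G.~Chambers and Liokumovich [CL] on replacing a sweep-out by one made of simple curves. None of these results is used below.

\begin{proof}
We first draw trees $T_0,T_1,\dots$ in the unit square grid of the plane, each with a root in its top row. The tree $T_0$ is one vertex. To get $T_{n+1}$, take three disjoint horizontal integer translates $A_1,A_2,A_3$ of $T_n$. Draw a unit edge upwards from each of their roots, and join the three upper ends by a horizontal segment. The left end of this segment is the new root.

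Write $C(T_n)$ for the space of continuous real functions on $T_n$ with the uniform norm.

\begin{observation}
There is a continuous map $m_n:C(T_n)\to\R$ such that every $u\in C(T_n)$ takes the value $m_n(u)$ at $n+1$ points whose pairwise Euclidean distances are at least $1$.
\end{observation}

\emph{Proof.} Let $m_0(u)$ be the only value of $u$. Given $m_n$, let $m_{n+1}(u)$ be the median of the three numbers $a_j=m_n(u|_{A_j})$. It depends continuously on $u$.

Fix $u$ and renumber the copies so that $a_1\le a_2\le a_3$. By induction, $u$ takes the value $a_1$ on $A_1$, the value $a_3$ on $A_3$, and the value $a_2$ at $n+1$ points of $A_2$ that are at least $1$ apart. Together with the path joining them, $A_1$ and $A_3$ form a connected subgraph, so $u$ takes the intermediate value $a_2$ on it too. This subgraph is disjoint from $A_2$, and disjoint subgraphs of the grid are at distance at least $1$. This supplies the additional point.

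\medskip
Now fix an integer $N\ge 4C$, and put $T=T_N$ and $m=m_N$. Identify $\R^2\cup\{\infty\}$ with the unit sphere $S^2\subset\R^3$ by stereographic projection. Let $g_E$ be the Euclidean metric of the plane and $g_0$ the round metric. Choose a smooth function $\varphi:\R^2\to[0,1]$ that equals $1$ within Euclidean distance $1/4$ of $T$ and vanishes at distance $\ge 1/2$ from $T$. Since $\varphi$ has compact support,
$$g=\varphi\, g_E+\varepsilon^2 g_0$$
is a smooth Riemannian metric on $S^2$ for every $\varepsilon>0$.

\begin{observation}
Points of $T$ at Euclidean distance $\ge1$ are at $g$-distance $\ge 1/2$. If $\varepsilon$ is small enough, then $\diam(S^2,g)\le 2$.
\end{observation}

\emph{Proof.} The Euclidean discs of radius $1/4$ about two such points are disjoint, and $g\ge g_E$ on both. This gives the first claim.

Let $P$ be the finite set of centres of those closed grid squares that meet the support of $\varphi$. From any point of $S^2$ we can reach the support along a great-circle arc of $g$-length $\le\pi\varepsilon$, and then reach $P$ along a straight segment of $g$-length $\le \sqrt2/2+O(\varepsilon)$. Since the finite graph $T$ has no cycles, any two points of $P$ are joined by a path in the dual grid that crosses no edge of $T$. Fix one such path for each pair. These finitely many paths keep Euclidean distance $\ge1/2$ from $T$, so $\varphi$ vanishes on them and their $g$-lengths are $O(\varepsilon)$. Hence $\diam(S^2,g)\le\sqrt2+O(\varepsilon)$ as $\varepsilon\to0$.

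\medskip
Fix such an $\varepsilon$, and let $\gamma_t$ be a sweep-out of $(S^2,g)$ with induced map $f$. We draw the loop $\gamma_t$ on the sphere of radius $1+t$. That is, we define a continuous map $F:S^2\to\R^3$ by
$$F(p(t,s))=(1+t)\,\gamma_t(s).$$
Let $\Sigma$ be its compact image, and let $U$ be the component of $\R^3\setminus\Sigma$ containing the origin.

\begin{observation}
$U$ contains no point of norm $3$.
\end{observation}

\emph{Proof.} For $y\in U$ consider the map $f_y=(F-y)/|F-y|:S^2\to S^2$. A path from $0$ to $y$ in $U$ gives a homotopy from $f_0=f$ to $f_y$. So $f_y$ has non-zero degree and is onto. But $|F|\le2$, so $|y|=3$ would give $\langle F-y,y\rangle<0$, and the image of $f_y$ would lie in a hemisphere.

\medskip
To finish, define $u:\R^3\to\R$ to be $-\dist(\cdot,\Sigma)$ on $U$ and $\dist(\cdot,\Sigma)$ elsewhere, using the distance of $\R^3$. This function vanishes exactly on $\Sigma$, and it is continuous because $\partial U\subset\Sigma$. The functions
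$$u_r(x)=u(rx),\qquad x\in T\subset S^2,\quad 0\le r\le 3,$$
form a continuous path in $C(T)$. We have $u_0<0$, and $u_3>0$ by Observation 3. As $m(u_r)$ is one of the values of $u_r$, it follows that $m(u_0)<0<m(u_3)$. Hence $m(u_r)=0$ for some $r$.

By Observations 1 and 2, this $u_r$ vanishes at points $x_0,\dots,x_N$ whose pairwise $g$-distances are at least $1/2$. Each $rx_i$ lies in $\Sigma$, so it has the form $(1+t)\gamma_t(s)$, and comparing norms gives $t=r-1$. Thus the single closed curve $\gamma_{r-1}$ passes through all the $x_i$, and its length is at least $(N+1)/2$.

Halving all lengths, we obtain a sphere $M=(S^2,g/4)$ of diameter at most $1$ on which every sweep-out has a loop of length at least $(N+1)/4>C$.
\end{proof}

\section{Acknowledgements}

Several ingredients are borrowed. The idea of a metric of small diameter that keeps the branches of a tree far apart is due to Frankel and Katz [FK], and ternary trees were used for this purpose in [L2]. The induction that singles out the middle one of three branches is classical in graph searching and in the study of pathwidth ([P], [EST]). The iterated median is the real-valued form of the well-known recursive majority function (see, for example, [MNS+]). Observation 3 is the easy half of Borsuk's separation criterion (see [HW, Chapter VI]). The contribution of this note is to make the three-branch induction continuous by means of the median and to apply it to a signed distance function, so that it works directly for sweep-outs that cross themselves or backtrack.

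\end{document}
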